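\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qp}{P_\theta}

\begin{document}
\title{A short proof of the bounds on the scaling ratios for Siegel disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the rotation number is a quadratic irrational, the Siegel disk of a quadratic polynomial is self-similar about the critical point. Gaidashev bounded the scaling ratio $\lambda$ from both sides in terms of the scaling ratio $\alpha$ of the rigid rotation and a bound $B$ on the entries of the continued fraction.

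We give a short proof of his theorem, in the form
$$\alpha^{K/(K+1)}\le|\lambda|\le\alpha^{1/K},\qquad K=10^{360(B+1)}.$$
Both inequalities are H\"older estimates for the linearizing map: the upper one at the critical point, and the lower one at the critical value. The constant $K$ comes from an elementary inequality for the derivative of the Blaschke model.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{definition}
For an irrational $\theta\in(0,1)$, put
$$\qp(z)=e^{2\pi i\theta}z\left(1-\frac z2\right).$$
\end{definition}

The critical point of $\qp$ is $1$. We write $\theta=[a_1,a_2,\ldots]$ for the continued fraction, $p_n/q_n=[a_1,\ldots,a_n]$ for its convergents, and $\theta_i=[a_i,a_{i+1},\ldots]$ for its tails.

Let the $a_i$ be bounded. Then $\qp$ is linearizable at $0$ by Siegel's theorem \cite{Si}. The surgery of Douady and Ghys \cite{Do}, combined with the work of Herman \cite{He1} and \'Swi\k{a}tek \cite{Sw1,Sw2}, shows that the Siegel disk is bounded by a quasicircle through $1$.

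Now let $\theta$ be a quadratic irrational, so that $a_{i+s}=a_i$ for $i\ge N$, and set
$$\alpha=\theta_{N+1}\cdots\theta_{N+s},\qquad d_n=|\qp^{q_n}(1)-1|,\qquad r_n=\frac{d_{n+s}}{d_n}.$$
McMullen \cite{McM} proved that the boundary of the disk is self-similar about $1$, with a \emph{scaling ratio} $\lambda$ such that $r_n\to|\lambda|$. Buff and Henriksen \cite{BH} showed that $\alpha<|\lambda|<1$, and asked whether $|\lambda|$ lies between the $s$-th powers of two constants smaller than $1$. Gaidashev \cite{G} obtained such bounds with constants that depend on $\max a_i$. His theorem is the subject of this paper.

\begin{mainthm}[Gaidashev]
Let $\theta$ be a quadratic irrational with period $s$, and put $\vartheta=\alpha^{-1/s}$. There are constants $A<1$, $\beta>1$ and $0<\gamma<1$, determined by $\max a_i$, and numbers $C(n)>1$ tending to $1$, such that $r_n\ge\alpha^\gamma$ for all large $n$ and the following upper bounds hold. Here $[\,\cdot\,]$ is the integer part.

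\medskip\noindent 1) For odd $s$,
$$r_n\le C(n)\cdot\begin{cases}
\bigl(A\beta^{1-\log_2\frac{\alpha^2}{1-\alpha^2}}+1\bigr)^{-1/2},&\alpha>1/\sqrt2,\\[1mm]
\beta^{-\frac12[s\log_2\vartheta]},&\alpha\le1/\sqrt2.
\end{cases}$$

\noindent 2) For even $s$,
$$r_n\le C(n)\cdot\begin{cases}
\bigl(A\beta^{1-\log_2\frac{\alpha}{1-\alpha}}+1\bigr)^{-1},&\alpha>1/2,\\[1mm]
\beta^{-[s\log_2\vartheta]},&\alpha\le1/2.
\end{cases}$$
\end{mainthm}

The first alternative in 1) and in 2) never occurs. Indeed, $\theta_i\theta_{i+1}=\theta_{i+1}/(a_i+\theta_{i+1})<1/2$, so by periodicity
\begin{equation}\label{alpha}
\alpha^2=\prod_{i=N+1}^{N+s}\theta_i\theta_{i+1}<2^{-s}.
\end{equation}

\begin{remark}
The range of $n$ is left implicit in \cite{G}, where the lower bound is proved for the limit $|\lambda|$. It cannot hold for every $n$. For $\theta=[2,2,\ldots]$, five iterations give $|\qp^5(1)-1|/|\qp^2(1)-1|=0.59\ldots$. By continuity, $\theta=[2,\ldots,2,1,1,\ldots]$ with enough $2$'s has $r_1<0.6<\alpha<\alpha^\gamma$.
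\end{remark}

\begin{maincor}
There are $C_2>1$ and $\delta_2<1$, determined by $\max a_i$, such that $|\lambda|\le C_2\delta_2^s$.
\end{maincor}

\begin{proof}
By \eqref{alpha}, $[s\log_2\vartheta]\ge s/2-1$. Let $n\to\infty$ in the Main Theorem and take $C_2=\beta^{1/2}$, $\delta_2=\beta^{-1/4}$.
\end{proof}

Like \cite{G}, we work with the Blaschke model of the Siegel disk. The two long parts of that proof are replaced as follows.

\emph{The lower bound.} In \cite{G} it is derived from McMullen's limiting quasidisks, the modulus computation of \cite{BH}, Rengel's inequality and the Agard--Gehring theorem on distortion of angles. We instead apply $\qp$ once. This squares the distance to the critical point, so the H\"older exponent of the linearizing map at the critical value is twice that at the critical point. At a boundary point of a quasidisk the exponent is definitely less than $2$, so at the critical point it is definitely less than $1$.

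\emph{The quasisymmetric constant.} In \cite{G} it is extracted from \'Swi\k{a}tek's general argument \cite{Sw2}, which uses moduli of quadrilaterals, Teichm\"uller's modulus theorem and a deformation to maps with periodic orbits. We obtain the cross-ratio inequality directly from the formula for the derivative of the Blaschke product, and apply it once, to a shortest interval of a prescribed rotation length.

The tools are classical. Transporting the cross-ratio of a shortest interval is the idea of Herman and \'Swi\k{a}tek; uniform versions of their theorem are in \cite{He2,Ch}. The convexity used in Section~\ref{cr} is the usual negative Schwarzian condition \cite{MS}. Lemma~\ref{holder} is a known estimate for quasidisks (cf.\ \cite{Po}), and we prove it by Gr\"otzsch's length--area method. Buff and Henriksen used that method for the Siegel disk and its other preimage, and Section~\ref{lower} can be read as a quantitative form of their argument. The link between H\"older regularity and scaling ratios is discussed in \cite{LP}.

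We do not remove the dependence on $\max a_i$. For a priori bounds that are uniform in the rotation number, which lie much deeper and are not used here, see \cite{DL}.

\section{Preliminaries}

\subsection{Self-similarity of the Siegel disk}

Put $\tau_n=q_n\theta-p_n$. Since $|\tau_n|=\theta_1\cdots\theta_{n+1}$, a quadratic irrational satisfies $|\tau_{n+s}|=\alpha|\tau_n|$ for $n\ge N$. From McMullen's theorem \cite[Theorem~7.1]{McM} we take only the fact that $r_n$ converges to $|\lambda|>0$. Consequently,
\begin{equation}\label{roots}
\lim_{j\to\infty}|\tau_{N+js}|^{1/j}=\alpha,\qquad \lim_{j\to\infty}d_{N+js}^{\,1/j}=|\lambda|.
\end{equation}
Multiplicative constants disappear in these limits, so only exponents will have to be uniform in $\theta$.

\subsection{Quasiconformal maps}\label{qc}

We use the Measurable Riemann Mapping Theorem and the following standard properties of a $K$-quasiconformal homeomorphism $\phi$ of $\C$ \cite{Ah,AIM}.
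\begin{itemize}
\item[(a)] $\phi$ is locally H\"older continuous with exponent $1/K$.
\item[(b)] An upper bound on $|w-w_0|/|w'-w_0|$ implies an upper bound on $|\phi(w)-\phi(w_0)|/|\phi(w')-\phi(w_0)|$.
\item[(c)] $\phi$ changes the modulus of a curve family by a factor of at most $K$, and preserves it if $\phi$ is conformal on a domain containing the curves.
\end{itemize}
The modulus is the infimum of the areas of conformal metrics in which every curve of the family has length at least $1$.

An increasing homeomorphism $H$ of $\R$ is \emph{$k$-quasisymmetric} if $|H(T)|\le k|H(T')|$ for any two adjacent intervals $T,T'$ of equal length. By Beurling and Ahlfors \cite{BA}, it then extends to a $k^2$-quasiconformal homeomorphism of $\C$ that preserves the upper half-plane. Their extension commutes with $z\mapsto z+1$ if $H$ does.

\subsection{The Blaschke model}

The Blaschke product $Q(w)=e^{2\pi it}w^2(w-3)/(1-3w)$ restricts to a homeomorphism of the unit circle. Its lift $f$ to $\R$, under $w=e^{2\pi ix}$, has derivative
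\begin{equation}\label{der}
f'(x)=\frac{wQ'(w)}{Q(w)}=2-\frac{4}{5-3\cos2\pi x}=\frac{6\sin^2\pi x}{1+3\sin^2\pi x}.
\end{equation}
Choose $t$ and the lift so that the rotation number is $\theta$. An analytic circle homeomorphism with irrational rotation number is topologically conjugate to a rotation \cite{Yo}. So there is an increasing homeomorphism $H$ of $\R$ with
$$H(0)=0,\qquad H(x+1)=H(x)+1,\qquad H(x+\theta)=f(H(x)).$$
We recall the surgery of \cite{Do} in order to record its dilatation. Let $R(w)=e^{2\pi i\theta}w$.

\begin{theorem}[Douady, Ghys]\label{surgery}
If $H$ is $k$-quasisymmetric, then there is a $k^4$-quasiconformal homeomorphism $\phi$ of $\C$, conformal in $\D$, such that $\phi(1)=1$ and $\qp\circ\phi=\phi\circ R$ on $\overline\D$.
\end{theorem}

\begin{proof}
The Beurling--Ahlfors extension of $H$ projects to a $k^2$-quasiconformal homeomorphism $E$ of $\C$. It preserves $\D$, fixes $0$ and $1$, and satisfies $Q\circ E=E\circ R$ on $\partial\D$. Replace $Q$ in $\D$ by $E\circ R\circ E^{-1}$. The resulting map $\tilde Q$ is quasiregular of degree two, is branched at $1$, and has $\tilde Q^{-1}(\infty)=\{\infty\}$.

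Push the standard conformal structure on $\D$ forward by $E$, pull it back along the orbits that enter $\D$, and keep the standard structure elsewhere. This structure is $\tilde Q$-invariant. Its dilatation is at most $k^2$, because $\tilde Q$ is holomorphic outside $\overline\D$. Straighten it by a $k^2$-quasiconformal map $g$ fixing $0$, $1$ and $\infty$. Then $g\circ\tilde Q\circ g^{-1}$ is a quadratic polynomial with critical point $1$. The map $\phi=g\circ E$ is conformal in $\D$, fixes $0$, and conjugates $R$ to this polynomial on $\overline\D$. Hence the polynomial is $\qp$.
\end{proof}

\subsection{Cross-ratios}

For disjoint compact intervals $I,J\subset\R$, put
$$L(I,J)=\int_I\int_J\frac{dx\,dy}{(x-y)^2},$$
which is the logarithm of a cross-ratio of their endpoints. If $M$ is the gap between them, then
\begin{equation}\label{L}
L(I,J)\le\frac{\min\{|I|,|J|\}}{|M|},\qquad\text{and}\qquad L(I,J)\ge\frac19\ \text{ if }\ |I|,|J|\ge|M|.
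\end{equation}
For the first inequality, the integral in either variable is at most $1/|M|$. For the second, integrate only over the subintervals of length $|M|$ next to $M$, where $|x-y|\le3|M|$.

\section{Statement of results}

We prove the following, whose first part needs no periodicity.

\begin{theorem}\label{main}
Suppose that $a_i\le B$ for all $i$, and let $K=10^{360(B+1)}$. There is $C=C(\theta)$ such that, for all large $n$,
\begin{equation}\label{returns}
C^{-1}|\tau_n|^{K/(K+1)}\le d_n\le C|\tau_n|^{1/K}.
\end{equation}
If $\theta$ is a quadratic irrational, then
\begin{equation}\label{ratio}
\alpha^{K/(K+1)}\le|\lambda|\le\alpha^{1/K},
\end{equation}
and the Main Theorem holds with $\beta=2^{1/K}$, $\gamma=1-1/(2K)$ and any $A\in(0,1)$.
\end{theorem}

\begin{remark}
This also implies the explicit version of the Main Theorem in \cite[Section~3]{G}. There $\beta-1\le1/K_2$ and $1-\gamma\le10^{-K_2}$, where $K_2\ge K_1^{B+1}$ and
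$$K_1=2\left(1-\left(\mu^{-1}\left(\frac{\ln(5/3)}{8^7\pi}\right)\right)^2\right)^{-6}.$$
The Gr\"otzsch modulus $\mu$ satisfies $\mu(r)\mu(\sqrt{1-r^2})=1/16$ and $2\pi\mu(r)\le\ln(4/r)$, which gives $K_1>10^{10^7}$. So our $\beta$ is larger and our $\gamma$ is smaller.
\end{remark}

In Sections~\ref{upper} and~\ref{lower} we assume that the map $\phi$ of Theorem~\ref{surgery} exists and is $K$-quasiconformal. This is verified in Section~\ref{qs}.

\section{An upper bound on the scaling ratio}\label{upper}

We have $\qp^{q_n}(1)=\phi(e^{2\pi i\tau_n})$. By property (a),
$$d_n=|\phi(e^{2\pi i\tau_n})-\phi(1)|\le C|\tau_n|^{1/K},$$
which is the right half of \eqref{returns}.

\section{A lower bound on the scaling ratio}\label{lower}

\begin{lemma}\label{holder}
Let $\phi$ be a $K$-quasiconformal homeomorphism of $\C$ that is conformal in $\D$, and let $|w_0|=1$. There is $c_0>0$ such that, for small $z$,
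$$|\phi(w_0e^{iz})-\phi(w_0)|\ge c_0|z|^{2K/(K+1)}.$$
\end{lemma}

\begin{proof}
On $|z|\le1$ the map $\Psi(z)=\phi(w_0e^{iz})-\phi(w_0)$ is injective and $K$-quasiconformal, and it is conformal where $\operatorname{Im}z>0$. Let $m(r)=\min_{|z|=r}|\Psi|$. Since $|e^{iz}-1|$ is comparable to $|z|$, property (b) gives $c>1$ such that $\max_{|z|=r}|\Psi|\le c\,m(r)$ for $r\le1$. Take $r$ so small that
$$\ell=\ln\frac{m(1)}{c\,m(r)}>0.$$

Consider the annulus $r<|z|<1$, and measure its image in the metric $|d\zeta|/|\zeta|$. The image lies in $m(r)\le|\zeta|\le c\,m(1)$, so its area is at most $2\pi(\ell+2\ln c)$. The image of each radial segment crossing the annulus has length at least $\ell$.

The radial segments in either half of the annulus form a family of modulus $\pi/\ln(1/r)$. By (c), $\Psi$ preserves this modulus in the upper half and divides it by at most $K$ in the lower half. The two halves have disjoint images, so
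$$\left(1+\frac1K\right)\frac{\pi\ell^2}{\ln(1/r)}\le2\pi(\ell+2\ln c).$$
This reads $\ell^2\le a(\ell+2\ln c)$ with $a=\frac{2K}{K+1}\ln\frac1r$. Hence $\ell\le a+2\ln c$, that is, $m(r)\ge c^{-3}m(1)\,r^{2K/(K+1)}$.
\end{proof}

We apply the lemma at $w_0=e^{2\pi i\theta}$, which $\phi$ sends to the critical value. Since $|\qp(z)-\qp(1)|=\frac12|z-1|^2$,
$$d_n^2=2\,|\qp^{q_n+1}(1)-\qp(1)|=2\,|\phi(w_0e^{2\pi i\tau_n})-\phi(w_0)|\ge2c_0|\tau_n|^{2K/(K+1)}$$
for large $n$. Taking square roots gives the left half of \eqref{returns}.

\section{A bound on the quasisymmetric constant}\label{qs}

We use the cross-ratio inequality proved in Section~\ref{cr}: the map $f$ multiplies $L(I,J)$ by at most $144$, and does not increase it if the convex hull of $I\cup J$ contains no integer.

\begin{proposition}\label{prop}
If $a_i\le B$ for all $i$, then $H$ is $10^{90(B+1)}$-quasisymmetric.
\end{proposition}

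\begin{proof}
Fix $0<\sigma<1$, and let $q=q_n$ be the first denominator with $q\ge2/\sigma$. Since $q_0=1$ and $q_n\le(B+1)q_{n-1}$, we have $\sigma q<2(B+1)$. Put
$$X=\{j\theta+l:\ 0\le j<q,\ l\in\Z\}.$$
For $0\le j<q$, the differences $j\theta-jp_n/q$ are smaller than $1/q$ in absolute value and lie on the same side of $0$, while $jp_n$ runs through all residues modulo $q$. So the points of $\frac1q\Z$ cut $\R$ into half-open intervals with exactly one point of $X$ in each. Thus every closed interval of length $\sigma$ meets $X$, and every closed interval of length $6\sigma$ contains at most $6\sigma q+2\le\nu:=12B+14$ points of $X$.

Among all closed intervals of length $2\sigma$, let $M_0$ have the shortest image under $H$. Let $I_0$ and $J_0$ be its left and right neighbors of length $2\sigma$. By \eqref{L},
$$L(H(I_0),H(J_0))\ge1/9.$$

Let $y\in\R$. The numbers $x$ with $M_0-x\supset[y-\sigma,y]$ form a closed interval of length $\sigma$, so one of them is a point $x=j\theta+l$ of $X$. Denote by $I,M,J$ the translates of $I_0,M_0,J_0$ by $-x$. Then
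$$M\supset[y-\sigma,y],\qquad J\subset[y,y+3\sigma].$$
The iterate $f^j$ takes $H(I)$ and $H(J)$ to $H(I_0)-l$ and $H(J_0)-l$. Since $H(\Z)=\Z$, the step with index $i\in\{0,\ldots,j-1\}$ can increase $L$ only if $(I\cup M\cup J)+i\theta$ contains an integer. Each such $i$ gives a different point of $X$ in $-(I\cup M\cup J)$, so there are at most $\nu$ of them. By \eqref{L} again,
$$\frac19\le144^\nu L(H(I),H(J))\le144^\nu\frac{|H(J)|}{|H(M)|}\le144^\nu\,\frac{H(y+3\sigma)-H(y)}{H(y)-H(y-\sigma)}.$$
The same argument applies with left and right exchanged.

Therefore, prolonging an interval of length less than $3$ by one third, at either end, multiplies the length of its image by at most
$$D=1+9\cdot144^{\nu}\le10^{30(B+1)}.$$
Let $T,T'$ be adjacent intervals of equal length $\delta$. If $\delta<1$, three prolongations of $T'$ cover $T$, because $(4/3)^3>2$. So $|H(T)|\le D^3|H(T')|$. If $\delta\ge1$, both images have length between $[\delta]$ and $[\delta]+1$, and their ratio is at most $2$.
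\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and of the Main Theorem]
Proposition~\ref{prop} and Theorem~\ref{surgery} provide a $K$-quasiconformal map $\phi$, so Sections~\ref{upper} and~\ref{lower} give \eqref{returns}. For a quadratic irrational, put $n=N+js$ in \eqref{returns} and take $j$-th roots. By \eqref{roots}, the limit is \eqref{ratio}.

Since $\gamma>K/(K+1)$, we have $\lim r_n=|\lambda|>\alpha^\gamma$, so $r_n\ge\alpha^\gamma$ for large $n$. The numbers $C(n)=\max\{1,r_n/|\lambda|\}+1/n$ exceed $1$ and tend to $1$, and
$$r_n\le C(n)\,\alpha^{1/K}=C(n)\,\beta^{-s\log_2\vartheta}.$$
This implies the second alternatives in 1) and 2), which by \eqref{alpha} are the only ones that occur.
\end{proof}

\section{Cross-ratio inequality}\label{cr}

\begin{lemma}
For disjoint compact intervals $I$ and $J$,
$$L(f(I),f(J))\le144\,L(I,J).$$
If the convex hull of $I\cup J$ contains no integer, the factor $144$ can be omitted.
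\end{lemma}

\begin{proof}
For $x<y$, let $S=(f(y)-f(x))/(y-x)$ be the mean of $f'$ over $[x,y]$. By a change of variables in the integral defining $L$, it is enough to show that $f'(x)f'(y)\le S^2$ when $[x,y]$ contains no integer, and that $f'(x)f'(y)\le144\,S^2$ always.

Suppose that $[x,y]$ contains no integer. By \eqref{der},
$$u(\xi):=f'(\xi)^{-1/2}=\sqrt{\tfrac12+\tfrac16\csc^2\pi\xi}.$$
This function is convex on $[x,y]$, being a convex increasing function of the convex function $|\csc\pi\xi|$. So $u\le v$, where $v$ is affine and agrees with $u$ at $x$ and $y$. Hence
$$S\ge\frac1{y-x}\int_x^y\frac{d\xi}{v(\xi)^2}=\frac1{u(x)u(y)}=\sqrt{f'(x)f'(y)}.$$

In general, let $\rho=\operatorname{dist}(x,\Z)$, and call $\xi$ good if $\operatorname{dist}(\xi,\Z)\ge\rho/2$. At a good point $|\sin\pi\xi|\ge\frac12|\sin\pi x|$, so $f'(\xi)\ge f'(x)/4$ by \eqref{der}. The other points form intervals of length $\rho$, and as we move away from $x$, each of these is preceded by a good interval of length at least $\rho/2$. Thus at least a third of $[x,y]$ is good, and $S\ge f'(x)/12$. Symmetrically, $S\ge f'(y)/12$.
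\end{proof}

\begin{thebibliography}{99}
\bibitem{Ah} L. V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math. Soc., 2006.
\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.
\bibitem{BA} A. Beurling, L. V. Ahlfors, The boundary correspondence under quasiconformal mappings, Acta Math. 96 (1956), 125--142.
\bibitem{BH} X. Buff, C. Henriksen, Scaling ratios and triangles in Siegel disks, Math. Res. Lett. 6 (1999), 293--305.
\bibitem{Ch} A. Ch\'eritat, Ghys-like models providing trick for a class of simple maps, arXiv:math/0410003.
\bibitem{Do} A. Douady, Disques de Siegel et anneaux de Herman, Ast\'erisque 152--153 (1987), 151--172.
\bibitem{DL} D. Dudko, M. Lyubich, Uniform a priori bounds for neutral renormalization, arXiv:2210.09280.
\bibitem{G} D. Gaidashev, On the scaling ratios for Siegel disks, arXiv:1209.5504.
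\bibitem{He1} M. R. Herman, Conjugaison quasi sym\'etrique des hom\'eomorphismes analytiques du cercle \`a des rotations, manuscript, c.~1987.
\bibitem{He2} M. R. Herman, Uniformit\'e de la distorsion de \'Swi\k{a}tek pour les familles compactes de produits de Blaschke, manuscript.
\bibitem{LP} R. de la Llave, N. P. Petrov, Boundaries of Siegel disks -- numerical studies of their dynamics and regularity, arXiv:0805.3477.
\bibitem{McM} C. T. McMullen, Self-similarity of Siegel disks and Hausdorff dimension of Julia sets, Acta Math. 180 (1998), 247--292.
\bibitem{MS} W. de Melo, S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{Si} C. L. Siegel, Iteration of analytic functions, Ann. of Math. 43 (1942), 607--612.
\bibitem{Sw1} G. \'Swi\k{a}tek, Rational rotation numbers for maps of the circle, Comm. Math. Phys. 119 (1988), 109--128.
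\bibitem{Sw2} G. \'Swi\k{a}tek, On critical circle homeomorphisms, Bol. Soc. Brasil. Mat. 29 (1998), 329--351.
\bibitem{Yo} J.-C. Yoccoz, Il n'y a pas de contre-exemple de Denjoy analytique, C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984), 141--144.
\end{thebibliography}

\end{document}
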